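\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pm}{\mathrm{Prim}}
\newcommand{\Gl}{\mathrm{Glimm}}

\begin{document}
\title{AF Algebras with Prescribed Glimm Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05}
\keywords{AF $C^*$-algebra, Glimm space, centre}

\begin{abstract}
We give a short proof of the Lazar--Somerset description of the Glimm spaces of separable $C^*$-algebras. Each such space is realized by an explicit AF algebra of operator-valued functions on an equivalence relation.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries} \label{S:I}

Let $A$ be a $C^*$-algebra and give its set $\Pm(A)$ of primitive ideals the hull-kernel topology. The Glimm space of $A$ is the complete regularization of $\Pm(A)$. Thus $\Gl(A)$ is completely regular and comes with a continuous surjection $\phi_A:\Pm(A)\to\Gl(A)$ such that each continuous map from $\Pm(A)$ to a completely regular space has the form $g\circ\phi_A$ with $g$ continuous. This universal property determines $\Gl(A)$ up to homeomorphism. The space owes its importance to the Dauns--Hofmann theorem \cite{DH}, which identifies $C^b(\Gl(A))$ with the centre of the multiplier algebra of $A$.

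Bratteli \cite{B} proved that $C(X)$ is the centre of a unital AF algebra whenever $X$ is compact and metrizable; for locally compact spaces see also \cite{HT}. Lazar and Somerset \cite[Theorem 2]{LS} went on to determine all the Glimm spaces of separable $C^*$-algebras. They are the Hausdorff quotients of second countable locally compact Hausdorff spaces, and AF algebras suffice to realize them. The algebra in \cite{LS} is defined by a Bratteli diagram. To find its Glimm space, the authors analyse infinite paths in the diagram and build central multipliers as strict limits, by a series of norm estimates. Their proof of the converse passes through the space of primal ideals.

Our purpose is to prove the whole theorem (Theorem \ref{T:Main} below) without these tools. Given a quotient map $q:Y\to X$ with $Y$ totally disconnected, we work over the relation $R=\{(y,z)\mid q(y)=q(z)\}$. To the algebra $C_0(R,\K)$, where $\K$ denotes the compact operators, we adjoin the functions
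\[
 (y,z)\mapsto f(y)e+f(z)(1-e),\qquad f\in C_0(Y),
\]
where $e$ is a fixed projection of infinite rank and corank. The resulting algebra has a character for each point of $Y$ and one further primitive ideal for each $(y,z)\in R$. This ideal lies in the kernels of the characters at $y$ and at $z$, so complete regularization identifies $y$ with $z$. No estimate is needed. In Section \ref{S:Centre} we read off the centre of the algebra and recover Bratteli's theorem.

The idea of covering $X$ by a totally disconnected space, and gluing its points by inclusions among primitive ideals, is taken from \cite{LS}, whose authors trace their construction to \cite[p.~199]{B}. The fibre $\K+\mathbb{C}e+\mathbb{C}(1-e)$ of our algebra is a familiar example, usually attributed to Dixmier, of a unital $C^*$-algebra with trivial centre and two maximal ideals (see, for instance, \cite{AG}). What we add is the observation that one copy of it at each point of $R$ does all the gluing.

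An AF algebra is the closure of the union of an increasing sequence of finite dimensional $C^*$-subalgebras. Compact and locally compact spaces are not assumed Hausdorff, but completely regular spaces are. We use the following textbook facts.
\begin{itemize}
\item[(a)] $\Pm(A)$ is locally compact, and it is second countable if $A$ is separable \cite[3.3.8, 3.3.4]{D}.
\item[(b)] Let $I$ be a closed ideal of $A$. Then $I+B$ is a $C^*$-algebra for every $C^*$-subalgebra $B$ of $A$. The map $P\mapsto P/I$ is a homeomorphism from $\{P\in\Pm(A)\mid P\supseteq I\}$ onto $\Pm(A/I)$, and $P\mapsto P\cap I$ is a bijection from the rest of $\Pm(A)$ onto $\Pm(I)$ \cite[1.8.4, 3.2.1]{D}.
\item[(c)] For $R$ locally compact Hausdorff, the primitive ideals of $C_0(R,\K)=C_0(R)\otimes\K$ are the kernels of the point evaluations \cite[10.4.4]{D}.
\item[(d)] Each nonempty compact metrizable space is a continuous image of the Cantor set $\Delta$ \cite[30.7]{W}.
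\end{itemize}

We say that a Hausdorff space $X$ is \emph{determined} by compact subsets $X_1\subseteq X_2\subseteq\cdots$ if they cover $X$ and the closed subsets of $X$ are exactly those whose intersection with every $X_n$ is closed. The lemma below belongs to the standard theory of such spaces (see \cite{M} and \cite{FT}). We include a proof because we need it for a domain that may fail to be Hausdorff.

\begin{lem} \label{L:Top}
Let $T$ be a second countable locally compact space and $\phi$ a quotient map of $T$ onto a Hausdorff space $X$. Then $X$ is determined by an increasing sequence of compact metrizable subsets, and $X$ is completely regular.
\end{lem}

\begin{proof}
As $T$ is Lindel\"of, there are compact sets $T_1\subseteq T_2\subseteq\cdots$ whose interiors cover $T$. Put $X_n:=\phi(T_n)$. If every $F\cap X_n$ is closed, then $\phi^{-1}(F)$ meets the interior of every $T_n$ in a relatively closed set. Hence $\phi^{-1}(F)$ is closed, and so is $F$. Thus the compact sets $X_n$ determine $X$.

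Let $\mathcal{U}$ be a countable base of $T_n$ closed under finite unions. The sets $U':=X_n\setminus\phi(T_n\setminus U)$, $U\in\mathcal{U}$, are open in $X_n$, since $T_n\setminus U$ is compact. If $V$ is open in $X_n$ and $x\in V$, then the compact set $T_n\cap\phi^{-1}(x)$ lies in some $U\in\mathcal{U}$ with $U\subseteq\phi^{-1}(V)$, and then $x\in U'\subseteq V$. So the compact Hausdorff space $X_n$ has a countable base and is metrizable.

Finally, let $E$ and $F$ be disjoint closed subsets of $X$. Put $g:=0$ on $E$ and $g:=1$ on $F$. Applying Tietze's theorem in $X_n$ to the closed subset $X_{n-1}\cup((E\cup F)\cap X_n)$, where $X_0:=\emptyset$, we extend $g$ successively over $X_1,X_2,\ldots$ so that each $g|_{X_n}$ is continuous with values in $[0,1]$. Since the $X_n$ determine $X$, the function $g$ is continuous. Hence $X$ is completely regular.
\end{proof}

\section{Realization of Glimm spaces} \label{S:Main}

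We can now state and prove the theorem of Lazar and Somerset.

\begin{thm}[{\cite[Theorem 2]{LS}}] \label{T:Main}
Let $X$ be a Hausdorff space. Each of the following conditions implies the others:
\begin{itemize}
\item[(i)] $X$ is homeomorphic to the Glimm space of an AF algebra;
\item[(ii)] $X$ is homeomorphic to the Glimm space of a separable $C^*$-algebra;
\item[(iii)] some second countable locally compact Hausdorff space admits a quotient map onto $X$;
\item[(iv)] $X$ is determined by an increasing sequence $\{X_n\}$ of compact metrizable subsets.
\end{itemize}
\end{thm}

\begin{rems}
\begin{enumerate}
\item The algebra we construct for (i) is a split extension
\[
 0\to C_0(R,\K)\to A\to C_0(Y)\to 0,
\]
so it is also of type I.
\item The proof of $(ii)\Rightarrow(iv)$ shows that $\phi_A$ is a quotient map when $A$ is separable. This fact is due to Lazar \cite[Theorem 2.6]{L}, who obtained it by a hyperspace argument.
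\end{enumerate}
\end{rems}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The empty space satisfies all four conditions (take $A=0$), so let $X\neq\emptyset$.

$(i)\Rightarrow(ii)$. AF algebras are separable.

$(iii)\Rightarrow(iv)$. This is contained in Lemma \ref{L:Top}.

$(ii)\Rightarrow(iv)$. Let $A$ be separable and let $G$ be the set $\Gl(A)$ with the quotient topology induced by $\phi_A$. The identity map $G\to\Gl(A)$ is continuous, so $G$ is Hausdorff. By (a) and Lemma \ref{L:Top}, $G$ satisfies (iv) and is completely regular. The universal property, applied to $\phi_A:\Pm(A)\to G$, now shows that the identity map $\Gl(A)\to G$ is continuous as well.

$(iv)\Rightarrow(iii)$. We may assume $X_1\neq\emptyset$. Put $Y:=\N\times\Delta$. By (d) there is a continuous surjection $q:Y\to X$ that maps $\{n\}\times\Delta$ onto $X_n$ for each $n$. If $q^{-1}(F)$ is closed, then each $F\cap X_n=q\bigl(q^{-1}(F)\cap(\{n\}\times\Delta)\bigr)$ is compact, so $F$ is closed. Thus $q$ is a quotient map.

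$(iv)\Rightarrow(i)$. We have just found a quotient map $q:Y\to X$, where $Y$ is a Hausdorff space with a countable base of compact open sets. By Lemma \ref{L:Top}, $X$ is completely regular. Since $X$ is Hausdorff, the set
\[
 R:=\{(y,z)\in Y\times Y\mid q(y)=q(z)\}
\]
is closed in $Y\times Y$, hence locally compact. Let $H:=\ell^2\oplus\ell^2$, let $e$ be the projection onto the first summand, and let $\K$ be the algebra of compact operators on $H$. In the $C^*$-algebra of bounded norm continuous functions $R\to B(H)$ consider the closed ideal $I:=C_0(R,\K)$ and the elements
\[
 \delta(f)(y,z):=f(y)e+f(z)(1-e),\qquad f\in C_0(Y).
\]
The map $\delta$ is a $*$-homomorphism, so by (b)
\begin{equation} \label{E:A}
 A:=I+\delta(C_0(Y))
\end{equation}
is a $C^*$-algebra.

\smallskip
\emph{The algebra $A$ is AF.} Enumerate a base of compact open subsets of $Y$, and let $C_n\subseteq C_0(Y)$ be the finite dimensional $*$-algebra generated by the characteristic functions of the first $n$ of them. Let $p_n$ be the projection of $H$ onto the span of the first $n$ basis vectors of both summands; it commutes with $e$. Let $I_n\subseteq I$ be the linear span of the functions
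\[
 (y,z)\mapsto f(y)g(z)k,\qquad f,g\in C_n,\quad k\in p_n\K p_n.
\]
Then $I_n$ is a finite dimensional $*$-algebra, stable under multiplication by $\delta(C_n)$ on either side. Hence the spaces $I_n+\delta(C_n)$ form an increasing sequence of finite dimensional $*$-subalgebras of $A$. By the Stone--Weierstrass theorem $\bigcup C_n$ is dense in $C_0(Y)$ and $\bigcup I_n$ is dense in $C_0(R)\otimes\K=I$. So the union of these subalgebras is dense in $A$.

\smallskip
\emph{The primitive ideals of $A$.} Let $a=b+\delta(f)$ with $b\in I$. Since $e$ and $1-e$ both have infinite rank,
\begin{equation} \label{E:K}
 a(y,z)\in\K\iff f(y)=f(z)=0.
\end{equation}
Taking $z=y$, we see that $a\in I$ only if $f=0$. Thus $f$ is determined by $a$, and $a\mapsto f$ identifies $A/I$ with $C_0(Y)$. Evaluation at a point of $R$ is an irreducible representation of $A$, because it maps $I$ onto $\K$. By (b) and (c), therefore, the primitive ideals of $A$ are
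\begin{align*}
 Q_y&:=\{b+\delta(f)\mid b\in I,\ f(y)=0\}, && y\in Y,\\
 P_{y,z}&:=\{a\in A\mid a(y,z)=0\}, && (y,z)\in R,
\end{align*}
and the map $y\mapsto Q_y$ is continuous. From (\ref{E:K}) we get
\begin{equation} \label{E:Inc}
 P_{y,z}\subseteq Q_y\cap Q_z.
\end{equation}

\smallskip
\emph{The Glimm space of $A$.} We claim that
\[
 \psi(Q_y):=q(y),\qquad \psi(P_{y,z}):=q(y)
\]
defines a continuous surjection $\psi:\Pm(A)\to X$. For a closed set $F\subseteq X$ put
\[
 S_F:=\{\delta(f)\mid f\in C_0(Y),\ f=0\text{ on }q^{-1}(F)\}.
\]
For every $(y,z)\in R$ we have
\[
 q(y)\in F\ \Longrightarrow\ S_F\subseteq P_{y,z}\ \Longrightarrow\ S_F\subseteq Q_y\ \Longrightarrow\ q(y)\in F.
\]
The first implication holds because $q(z)=q(y)$, the second by (\ref{E:Inc}), and the third because $C_0(Y)$ separates points from closed sets. So these conditions are equivalent. In particular, for any $P\in\Pm(A)$, the value assigned to $P$ is the unique $x\in X$ with $S_{\{x\}}\subseteq P$, and $\psi$ is well defined. It is onto because $q$ is. It is continuous because $\psi^{-1}(F)=\{P\mid S_F\subseteq P\}$ is closed in the hull-kernel topology.

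Now let $h$ be a continuous map of $\Pm(A)$ into a completely regular space. By (\ref{E:Inc}), $Q_y$ and $Q_z$ belong to the closure of $\{P_{y,z}\}$, so
\[
 h(Q_y)=h(P_{y,z})=h(Q_z),\qquad (y,z)\in R.
\]
The continuous map $y\mapsto h(Q_y)$ is therefore constant on the fibres of the quotient map $q$, and so equals $g\circ q$ for a continuous map $g$ on $X$. The same equalities give $h=g\circ\psi$. Thus $(X,\psi)$ has the universal property of $(\Gl(A),\phi_A)$, and $X$ is homeomorphic to $\Gl(A)$.
\end{proof}

\section{Centres of AF algebras} \label{S:Centre}

The proof of $(iv)\Rightarrow(i)$ applies to any quotient map onto $X$ from a Hausdorff space with a countable base of compact open sets. When $X$ is locally compact this map can be chosen proper, and we obtain the realization theorem for centres of \cite{B} and \cite{HT}.

\begin{prop}
Let $X$ be a nonempty second countable locally compact Hausdorff space. There is a type I AF algebra $A$ whose Glimm space is homeomorphic to $X$ and whose centre is isomorphic to $C_0(X)$. If $X$ is compact, $A$ can be taken unital.
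\end{prop}

\begin{proof}
Take a countable locally finite cover of $X$ by nonempty compact sets, consisting of $X$ alone if $X$ is compact. Map a copy of $\Delta$ onto each member of the cover, and let $Y$ be the disjoint union of these copies. The resulting surjection $q:Y\to X$ is proper, hence closed, hence a quotient map. Define $A$ by (\ref{E:A}). It is a type I AF algebra with Glimm space $X$, and it has the unit $\delta(1)$ if $X$ is compact.

Let $a=b+\delta(f)$ be central, with $b\in I$, and let $(y,z)\in R$. The operator $a(y,z)$ commutes with $\K$, so it is a scalar $\lambda$. Then
\[
 b(y,z)=(\lambda-f(y))e+(\lambda-f(z))(1-e)
\]
is compact, which forces $f(y)=f(z)=\lambda$ and $b(y,z)=0$. Thus $a=\delta(f)$ with $f$ constant on the fibres of $q$. Conversely, every such $\delta(f)$ is scalar valued and so is central. Since $q$ is a proper quotient map, the functions in $C_0(Y)$ that are constant on its fibres are exactly the functions $g\circ q$ with $g\in C_0(X)$. Hence $g\mapsto\delta(g\circ q)$ is an isomorphism of $C_0(X)$ onto the centre of $A$.
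\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} R. J. Archbold and I. Gogi\'c, \emph{The centre-quotient property and weak centrality for $C^*$-algebras}, arXiv:2001.05593.

\bibitem{B} O. Bratteli, \emph{The center of approximately finite-dimensional $C^*$-algebras}, J. Funct. Anal. \textbf{21} (1976), 195--202.

\bibitem{DH} J. Dauns and K. H. Hofmann, \emph{Representation of rings by sections}, Mem. Amer. Math. Soc. \textbf{83} (1968).

\bibitem{D} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{FT} S. P. Franklin and B. V. Smith Thomas, \emph{A survey of $k_\omega$-spaces}, Topology Proc. \textbf{2} (1977), 111--124.

\bibitem{HT} K. H. Hofmann and F. J. Thayer, \emph{Approximately finite-dimensional $C^*$-algebras}, Dissertationes Math. \textbf{174} (1980).

\bibitem{L} A. J. Lazar, \emph{Quotient spaces determined by algebras of continuous functions}, Israel J. Math. \textbf{179} (2010), 145--155; arXiv:0811.3280.

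\bibitem{LS} A. J. Lazar and D. W. B. Somerset, \emph{Glimm spaces of separable $C^*$-algebras}, arXiv:1509.06140.

\bibitem{M} K. Morita, \emph{On decomposition spaces of locally compact spaces}, Proc. Japan Acad. \textbf{32} (1956), 544--548.

\bibitem{W} S. Willard, \emph{General topology}, Addison-Wesley, Reading, MA, 1970.

\end{thebibliography}

\end{document}
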